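\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{oss}{{\bf Remark}}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\uv}{\mathbf u}
\newcommand{\uhat}{\hat{\mathbf u}}
\newcommand{\jv}{\mathbf j}
\newcommand{\wv}{\mathbf w}
\newcommand{\Fv}{\mathbf F}
\newcommand{\Rv}{\mathbf R}
\newcommand{\Mv}{\mathbf M}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Hydrodynamic Limit\\
for an Anharmonic Chain under Boundary Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

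\begin{abstract}
We give a short proof of a theorem of Marchesani and Olla: under
hyperbolic scaling, the stretch and the momentum of an anharmonic chain
with conservative noise and a time-dependent boundary tension
concentrate on weak solutions of the p-system, shocks included. All
block estimates come from one integration by parts, with no logarithmic
Sobolev inequality and no equivalence of ensembles. Compensated
compactness is needed only in its deterministic form. The reduction of
the Young measure, previously quoted from Shearer, is proved directly:
an identity among four oscillatory entropies shows that the
characteristic function of each Riemann invariant has modulus one.
\end{abstract}

\section{Introduction}

A chain of anharmonic springs, kept at temperature $\beta^{-1}$ by a
noise that conserves length and momentum, is described at the hyperbolic
scale by the p-system
\begin{equation}\label{eq:p}
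\begin{cases}
\partial_t r-\partial_x p=0\\
\partial_t p-\partial_x\tau_\beta(r)=0.
\end{cases}
\end{equation}
Here $r$ is the stretch, $p$ the momentum and $\tau_\beta$ the
equilibrium tension. After shocks appear, the difficulty in deriving
\eqref{eq:p} is to rule out oscillations of the local averages, so that
the limit can be taken inside $\tau_\beta$.

Fritz \cite{Fritz} achieved this for the infinite chain by a stochastic
version of compensated compactness; see also \cite{FT} for the Leroux
system. Marchesani and Olla \cite{MO} proved the corresponding theorem
for a finite chain, pinned at one end and pulled at the other. In
\cite{MO2}, with additional noise at the two ends, they also obtained
the boundary conditions and the Clausius inequality, again by the method
of Fritz.

That method has three substantial components. The first is a
quantitative one-block estimate, drawn from a logarithmic Sobolev
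inequality and a comparison of ensembles. The second is a theory of
random Young measures, with stochastic Murat and div-curl lemmas. The
third is the theorem of Shearer \cite{Shearer}, which reduces Young
measures of unbounded support to Dirac masses by means of entropies
solving Goursat problems. It extends the work of DiPerna \cite{DiPerna};
related results are in \cite{Lin,Grip}.

In this article we prove the main theorem of \cite{MO} without any of
the three. Besides It\^o calculus and standard probability, we use only
the existence of Young measures and the classical lemmas of Murat and
Tartar, which are stated in Section \ref{sub:tight}.

We average the configuration with a smooth kernel whose width is the
viscosity $\eps$ itself. The average solves \eqref{eq:p} up to a small
martingale and an error of order $\sqrt\eps$ in the flux, and its
gradient is of order $1/\sqrt\eps$. Its entropy production is then given
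by the chain rule. Both bounds follow from a single block estimate. For
differences of momenta or of forces, such an estimate is obtained in
\cite{MO} by integration by parts. We observe that the same computation
handles the stretch, and hence the one-block estimate, if one inserts
the Stein kernel \cite{Stein} of the Gibbs measure whose tension is the
empirical one.

We then use deterministic compensated compactness to exhibit compact
subsets of $L^1$ that contain the averages with high probability. This
way of proving tightness is known for scalar stochastic conservation
laws; see \cite{Mariani} and, in quantitative form, \cite{Karlsen}.

To reduce the Young measure we take the exponential entropies of Lax
\cite{Lax}, which DiPerna used with a real parameter, and give the
parameter imaginary values. They are then bounded on the whole plane and
come from an ordinary differential equation. Separated oscillatory
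entropies appear in the work of Morawetz on transonic flow
\cite{Morawetz}, and the determinant structure of Tartar's relation is
exploited in \cite{Serre,PT}. We combine the two through Pl\"ucker's
identity at four large frequencies. We do not know of an earlier
occurrence of this argument.

\section{The Model and the Main Theorem}

The state of the chain is $\uv_i=(r_i,p_i)\in\R^2$, $1\le i\le N$, where
$r_i$ is the length of the $i$-th spring and $p_i$ the momentum of the
$i$-th particle. Particle $0$ is pinned. Particle $N$ feels a force
$\bar\tau(t)$, and both $\bar\tau$ and $\bar\tau'$ are bounded. The
spring potential $V$ is smooth and satisfies
\begin{equation}\label{eq:V}
0<c_1\le V''\le c_2,\qquad \|V^{(n)}\|_\infty<\infty\quad(n\ge3).
\end{equation}
The strength $\sigma=\sigma(N)$ of the noise is such that
\begin{equation}\label{eq:sigma}
\eps:=\frac\sigma N\to0,\qquad \frac N{\sigma^2}\to0 .
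\end{equation}
Write $V_i'=V'(r_i)$. The dynamics of \cite{MO}, in conservation form,
is
\begin{equation}\label{eq:SDE}
d\uv_i=N(\jv_i-\jv_{i-1})\,dt
+\sqrt{2\beta^{-1}N\sigma}\,(d\wv_{i-1}-d\wv_i).
\end{equation}
For $1\le i<N$ the $\wv_i$ are independent planar Brownian motions and
\[
\jv_i=\big(p_i+\sigma(V'_{i+1}-V'_i),\ V'_{i+1}+\sigma(p_{i+1}-p_i)\big).
\]
At the ends, $\jv_0=(0,V_1')$, $\jv_N=(p_N,\bar\tau(t))$ and
$\wv_0=\wv_N=0$.

For $v\in\R$ consider the probability density
\[
\pi_v(r)=e^{\beta vr-\beta V(r)-G(v)},\qquad
G(v)=\log\int_\R e^{\beta vr-\beta V(r)}dr,
\]
and its mean $\rho(v)=\beta^{-1}G'(v)$. The tension $\tau_\beta$ is the
inverse function of $\rho$. We require
\begin{equation}\label{eq:gnl}
\tau_\beta''>0\quad\text{on }\R.
\end{equation}
The potential of \cite{MO} is a mollification of
$\frac12(1-\kappa)r^2+\frac12\kappa r\max\{r,0\}$, $0<\kappa<1/3$. It
satisfies \eqref{eq:V}, and its second derivative is nondecreasing and
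not constant. By Proposition \ref{prop:convex} it satisfies
\eqref{eq:gnl} too.

The Gibbs measure at tension $v$ is
\[
\lambda^N_v=\prod_{i=1}^N\pi_v(r_i)\,dr_i\,
\sqrt{\beta/2\pi}\,e^{-\beta p_i^2/2}dp_i .
\]
Let $\mu_t^N$ be the law of the chain at time $t$, and let
$H(\cdot|\cdot)$ denote relative entropy. The only hypothesis on the
initial law is
\begin{equation}\label{eq:H0}
H(\mu_0^N|\lambda_0^N)\le C_0N .
\end{equation}

Fix $T>0$ and let $Q_T=(0,T)\times(0,1)$. The empirical measure is
defined by
\[
\boldsymbol\zeta_N(J)=\int_0^T\frac1N\sum_{i=1}^N
J\Big(t,\frac iN\Big)\uv_i(t)\,dt,\qquad J\in C(\overline Q_T).
\]
We call $\mathfrak Q_N$ its law on $\mathcal M(\overline Q_T)^2$, where
signed measures carry the weak topology. Put
$\Fv(r,p)=(p,\tau_\beta(r))$.

\begin{defn}
A function $\uv=(r,p)\in L^2(Q_T)^2$ is a \emph{weak solution} of
\eqref{eq:p} if, for every $\varphi\in C_c^1(Q_T)$,
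\begin{equation}\label{eq:weak}
\mathcal W_\varphi(\uv):=\int_{Q_T}
\big(\uv\,\partial_t\varphi-\Fv(\uv)\,\partial_x\varphi\big)\,dx\,dt=0 .
\end{equation}
\end{defn}

\begin{theorem}[Main theorem]\label{thm:main}
Under \eqref{eq:V}, \eqref{eq:sigma}, \eqref{eq:gnl} and \eqref{eq:H0},
the sequence $(\mathfrak Q_N)$ is relatively compact. Each of its limit
points is concentrated on measures $\uv(t,x)\,dx\,dt$ whose density
$\uv$ is a weak solution of \eqref{eq:p}.
\end{theorem}

\begin{oss}
This is Theorem 2.2 of \cite{MO}. As there, the test functions vanish
near the boundary. The exponential convergence of $V''$ at $\pm\infty$,
which \cite{MO} needs in order to apply \cite{Shearer}, plays no role
here. A diagonal extraction in $T$ in the proof below gives solutions on
$\R_+\times(0,1)$.
\end{oss}

\section{The Hydrodynamic Limit}

Multiplying $\uv_i$ and $\bar\tau$ by $\sqrt\beta$ and replacing $V$ by
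$\beta V(\cdot/\sqrt\beta)$ preserves the hypotheses and reduces the
problem to $\beta=1$. We assume this from now on and write
$\tau=\tau_1$. By Lemma \ref{lem:tau}, $c_1\le\tau'\le c_2$ and all
higher derivatives of $\tau$ are bounded. Constants $C$ do not depend on
$N$, which is always taken large.

\subsection{Approximate Solutions}

Let $\chi$ be a smooth probability density supported in $[-1,1]$. Define
\[
\theta(y)=\frac1\sigma\int_y^{y+1}\chi\Big(\frac z\sigma\Big)dz,\qquad
b(y)=\int_{y-1}^y\theta(z)\,dz,
\]
and, for $i\in\mathbb Z$, $\theta_i(x)=\theta(Nx-i)$ and
$b_i(x)=b(Nx-i)$. Then
\begin{equation}\label{eq:weights}
\sum_i\theta_i=\sum_ib_i=1,\qquad \int_\R\theta_i\,dx=\frac1N,\qquad
\partial_xb_i=N(\theta_i-\theta_{i+1}).
\end{equation}
A family of deterministic continuous functions $a_i(x)$, depending on
$N$, will be called \emph{admissible} if
\[
|a_i(x)|\le C\sigma^{-1}\,1_{\{|i-Nx|\le2\sigma\}} .
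\]
Since $\theta,b=O(\sigma^{-1})$ and $\theta',b'=O(\sigma^{-2})$, the
families
\[
\theta_i,\qquad b_i,\qquad b_{i-1},\qquad
d_i:=\sigma(b_{i-1}-b_i),\qquad \eps\,\partial_x\theta_i
\]
are admissible. The last two have sum zero.

The empirical process and the empirical tension are
\[
\uhat_N(t,x)=(\hat r,\hat p)=\sum_{i=1}^N\theta_i(x)\uv_i(t),\qquad
\hat v(t,x)=\sum_{i=1}^N\theta_i(x)V'_i(t).
\]
Fix $\delta\in(0,1/2)$ and let $Q=(0,T)\times(\delta,1-\delta)$. On $Q$,
admissible weights involve only sites far from the ends of the chain.
The next two statements are proved in Section \ref{sub:estimates}.

\begin{lem}[Energy estimate]\label{lem:energy}
For $t\le T$ we have $\E\sum_{i=1}^N|\uv_i(t)|^2\le CN$.
\end{lem}

\begin{theorem}[Block estimate]\label{thm:block}
Let $(a_i)$ be admissible, and let $(Y_i)$ be one of the three families
\[
p_i-\hat p,\qquad V'_i-\hat v,\qquad r_i-\rho(\hat v).
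\]
Then $\E\big\|\sum_ia_iY_i\big\|^2_{L^2(Q)}\le C\eps$.
\end{theorem}

By Jensen's inequality, \eqref{eq:weights} and Lemma \ref{lem:energy},
\begin{equation}\label{eq:L2}
\E\|\uhat_N\|^2_{L^2(Q_T)}\le C .
\end{equation}
Let $J\in C(\overline Q_T)$ have modulus of continuity $\omega$. The
difference $|J(t,i/N)-N\int_0^1J\theta_i\,dx|$ is at most
$\omega(2\eps)$ if $2\sigma\le i\le N-2\sigma$, and at most
$2\|J\|_\infty$ for the other $O(\sigma)$ sites. Lemma \ref{lem:energy}
and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:close}
\E\Big|\boldsymbol\zeta_N(J)-\int_{Q_T}J\,\uhat_N\,dx\,dt\Big|
\le C\big(\omega(2\eps)+\|J\|_\infty\sqrt\eps\big)\to0 .
\end{equation}

\begin{prop}\label{prop:approx}
On $Q$ we have
\begin{equation}\label{eq:approx}
d\uhat_N=\partial_x\big(\Fv(\uhat_N)+\Rv_N\big)\,dt+d\Mv_N,
\end{equation}
where
\begin{equation}\label{eq:bounds}
\E\|\Rv_N\|^2_{L^2(Q)}\le C\eps,\qquad
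\E\|\partial_x\uhat_N\|^2_{L^2(Q)}\le C/\eps .
\end{equation}
For each $x$, the components of $\Mv_N(\cdot,x)$ are independent
Brownian motions of variance $2\gamma_N(x)t$, and
$\gamma_N(x)\le CN/\sigma^2$.
\end{prop}

\begin{proof}
Multiply \eqref{eq:SDE} by $\theta_i$ and sum by parts. By
\eqref{eq:weights},
\[
d\uhat_N=\partial_x\Big(\sum_ib_i\jv_i\Big)dt+d\Mv_N,\qquad
\Mv_N=\sqrt{2N\sigma}\sum_i(\theta_{i+1}-\theta_i)\wv_i .
\]
Thus $\gamma_N=N\sigma\sum_i(\theta_{i+1}-\theta_i)^2\le CN/\sigma^2$.
After a second summation by parts, the two components of
$\Rv_N:=\sum_ib_i\jv_i-\Fv(\uhat_N)$ are
\begin{gather*}
\sum_ib_i(p_i-\hat p)+\sum_id_i(V'_i-\hat v),\\
\sum_ib_{i-1}(V'_i-\hat v)+\sum_id_i(p_i-\hat p)+\hat v-\tau(\hat r).
\end{gather*}
Since $\hat v=\tau(\rho(\hat v))$ and $\sum_i\partial_x\theta_i=0$, we
also have
\begin{gather*}
|\hat v-\tau(\hat r)|\le c_2\Big|\sum_i\theta_i\big(r_i-\rho(\hat v)\big)\Big|,\\
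\eps\,\partial_x\uhat_N
=\sum_i\eps\,\partial_x\theta_i\,\big(r_i-\rho(\hat v),\,p_i-\hat p\big).
\end{gather*}
Theorem \ref{thm:block} applies to each of these sums.
\end{proof}

\subsection{Convergence of the Empirical Process}

An \emph{entropy pair} is a smooth map $(\eta,q):\R^2\to\mathbb C^2$
with
\begin{equation}\label{eq:pair}
\partial_r\eta+\partial_pq=0,\qquad \tau'(r)\,\partial_p\eta+\partial_rq=0 .
\end{equation}
We call it \emph{bounded} if $\eta$, $q$, $\nabla\eta$ and
$\nabla^2\eta$ are bounded. Convergence rests on the following two
results, proved in Sections \ref{sub:reduction} and \ref{sub:murat}.

\begin{theorem}\label{thm:dirac}
There is a countable family $\mathcal E$ of bounded entropy pairs with
the following property. Let $\nu$ be a probability measure on $\R^2$
with finite second moment, and write $\av g=\int g\,d\nu$. If
\begin{equation}\label{eq:tartar}
\av{\eta\tilde q-\tilde\eta q}=\av\eta\av{\tilde q}-\av{\tilde\eta}\av q
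\end{equation}
for all $(\eta,q),(\tilde\eta,\tilde q)\in\mathcal E$, then $\nu$ is a
Dirac mass.
\end{theorem}

\begin{prop}\label{prop:production}
For each bounded entropy pair we have, as distributions on $Q$,
\[
\partial_t\eta(\uhat_N)+\partial_xq(\uhat_N)=A_N+B_N,
\]
where $\E\|A_N\|^2_{H^{-1}(Q)}\to0$ and $\E\|B_N\|_{L^1(Q)}\le C$.
\end{prop}

\subsubsection{Tightness and Passage to the Limit}\label{sub:tight}

We recall two classical facts about a deterministic sequence $(\uv^n)$
bounded in $L^2(Q)^2$.
\begin{itemize}
\item \emph{Young measures} \cite{Ball}. Along a subsequence there are
probability measures $\nu_{t,x}$ on $\R^2$ such that
$g(\uv^n)\to\int g\,d\nu_{t,x}$ weakly-$*$ in $L^\infty(Q)$ for every
bounded continuous $g$. Almost every $\nu_{t,x}$ has finite second
moment. If almost every $\nu_{t,x}$ is a Dirac mass, the subsequence
converges in measure, and hence in $L^1(Q)^2$.
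\item \emph{Murat's lemma and the div-curl lemma} \cite[Lemma 16.2.2 and
Theorem 16.2.1]{Daf}. Let $(\eta,q)$ and $(\tilde\eta,\tilde q)$ be
pairs of bounded continuous functions. Suppose that
$\partial_t\eta(\uv^n)+\partial_xq(\uv^n)$ is the sum of a sequence
relatively compact in $H^{-1}(Q)$ and a sequence bounded in $L^1(Q)$,
and likewise for $(\tilde\eta,\tilde q)$. Then almost every $\nu_{t,x}$
satisfies \eqref{eq:tartar}. The complex case follows from the real one
by bilinearity.
\end{itemize}

\begin{prop}\label{prop:tight}
The laws of $\uhat_N$ are tight in the norm topology of $L^1(Q_T)^2$.
\end{prop}

\begin{proof}
Enumerate $\mathcal E$ as $(\eta^j,q^j)_{j\ge1}$, let $A_N^j,B_N^j$ be
given by Proposition \ref{prop:production}, and fix $\xi>0$. The
sequence $(A^j_N)_N$ tends to $0$ in probability in the separable
Hilbert space $H^{-1}(Q)$, so it is tight. We can therefore choose
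compact sets $K_j\subset H^{-1}(Q)$ and closed balls
$L_j\subset L^1(Q)$ such that, for every $N$, the event
$\{A_N^j\in K_j,\ B_N^j\in L_j\}$ has probability at least
$1-2^{-j}\xi$. By \eqref{eq:L2}, for $M$ large the deterministic set
\[
\mathcal K=\big\{\uv:\ \|\uv\|_{L^2(Q)}\le M,\quad
\partial_t\eta^j(\uv)+\partial_xq^j(\uv)\in K_j+L_j\ \text{ for all }j\big\}
\]
contains $\uhat_N|_Q$ with probability at least $1-2\xi$.

Any sequence in $\mathcal K$ has a subsequence whose Young measure
satisfies \eqref{eq:tartar} for all pairs in $\mathcal E$, outside a
single null set. By Theorem \ref{thm:dirac} this subsequence converges
in $L^1(Q)^2$. Hence $\mathcal K$ is relatively compact, and
$(1_Q\uhat_N)$ is tight. Finally \eqref{eq:L2} gives
$\E\|\uhat_N\|_{L^1(Q_T\setminus Q)}\le C\sqrt\delta$ with $C$
independent of $\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
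Every subsequence has a further subsequence along which $\uhat_N$
converges in law in $L^1(Q_T)^2$ to some $\uv$. By \eqref{eq:L2} and
lower semicontinuity, $\E\|\uv\|^2_{L^2(Q_T)}\le C$.

By Lemma \ref{lem:energy} the total variation of $\boldsymbol\zeta_N$ is
bounded in mean. Closed balls for the total variation are weakly compact
and metrizable, so $(\mathfrak Q_N)$ is tight. By \eqref{eq:close}, any
finite collection of variables $\boldsymbol\zeta_N(J)$ converges in law
to the corresponding collection $\int J\uv$. Along our subsequence,
$\mathfrak Q_N$ therefore converges to the law of $\uv\,dx\,dt$.

Let $\varphi\in C_c^1(Q_T)$, and choose $\delta$ so that $Q$ contains
its support. By Proposition \ref{prop:approx},
\[
\mathcal W_\varphi(\uhat_N)
=\int_Q(\Rv_N\partial_x\varphi+\Mv_N\partial_t\varphi)\,dx\,dt\to0
\]
in mean square. Since $\Fv$ is Lipschitz, $\mathcal W_\varphi$ is
continuous on $L^1(Q_T)^2$. Thus $\mathcal W_\varphi(\uv)=0$ almost
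surely. We conclude by letting $\varphi$ range over a countable subset
of $C^1_c(Q_T)$ that is dense for the $C^1$ norm.
\end{proof}

\subsubsection{Reduction of the Young Measure}\label{sub:reduction}

Set
\[
c=\sqrt{\tau'},\qquad \alpha=c^{-1/2},\qquad
\Phi(r)=\int_0^rc,\qquad z=p+\Phi(r).
\]
Thus $c$ is the sound speed and $z$ is a Riemann invariant. The function
$\alpha$ and its derivatives are bounded. By \eqref{eq:gnl}, $c'>0$ and
$\alpha\alpha'<0$ everywhere.

\begin{lem}\label{lem:WKB}
For each real $k$ with $|k|\ge1$ there is a bounded entropy pair
$(\eta_k,q_k)$ such that $|\eta_k|\le C$ and
\begin{equation}\label{eq:WKB}
\big|\eta_k-\alpha e^{\ii kz}\big|\le C\,\frac{1+r^2}{|k|},\qquad
\Big|q_k+c\,\eta_k-\frac\ii k\alpha'e^{\ii kz}\Big|\le C\,\frac{1+r^2}{k^2},
\end{equation}
with $C$ independent of $k$.
\end{lem}

\begin{proof}
If $f''+k^2c^2f=0$, then
\[
\eta_k=e^{\ii kp}f(r),\qquad q_k=\frac\ii k\,e^{\ii kp}f'(r)
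\]
solve \eqref{eq:pair}. We choose $f$ by the usual WKB construction. Let
$\alpha_1(r)=\frac12\alpha(r)\int_0^r\alpha\alpha''$. Then
$\alpha_1,\alpha_1',\alpha_1''$ are $O(1+|r|)$, and
\[
2c\alpha'+c'\alpha=0,\qquad 2c\alpha_1'+c'\alpha_1=\alpha''.
\]
Hence $f_0=(\alpha+\ii\alpha_1/k)e^{\ii k\Phi}$ satisfies
\begin{equation}\label{eq:f0}
f_0''+k^2c^2f_0=\frac\ii k\alpha_1''e^{\ii k\Phi},\qquad
\frac\ii kf_0'+cf_0=\frac\ii k\Big(\alpha'+\frac\ii k\alpha_1'\Big)e^{\ii k\Phi}.
\end{equation}
Let $f$ be the exact solution with $f(0)=f_0(0)$ and $f'(0)=f_0'(0)$.

Whenever $y''+k^2c^2y=g$, the quantity
$E=(c^2|y|^2+|y'|^2/k^2)^{1/2}$ obeys
\[
|(E^2)'|\le 2\frac{c'}cE^2+\frac{2|g|}{|k|}E .
\]
Since $\int_\R c'/c\le\frac12\log(c_2/c_1)$, Gr\"onwall's lemma gives
\[
E(r)\le C\Big(E(0)+\frac1{|k|}\Big|\int_0^r|g|\Big|\Big).
\]
With $y=f$ we get $|f|+|f'/k|\le C$. As $f''=-k^2c^2f$, the pair
$(\eta_k,q_k)$ is bounded. With $y=f-f_0$ we get
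\[
|f-f_0|+|f'-f_0'|/|k|\le C(1+r^2)/k^2 .
\]
This bound, the definition of $f_0$ and the second identity in
\eqref{eq:f0} give \eqref{eq:WKB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
Let $\mathcal E$ consist of the pairs $(\eta_k,q_k)$ with $k$ rational,
$|k|\ge1$, and of their reflections $(\eta_k(r,-p),-q_k(r,-p))$, which
also solve \eqref{eq:pair}. Define
\[
\Omega(k,l)=\av{\eta_kq_l-\eta_lq_k},\qquad
m(s)=\av{-\alpha\alpha'e^{\ii sz}} .
\]
Write
$\eta_kq_l-\eta_lq_k=\eta_k(q_l+c\eta_l)-\eta_l(q_k+c\eta_k)$. Since
$\av{r^2}<\infty$, Lemma \ref{lem:WKB} yields
\begin{equation}\label{eq:Omega}
\Omega(k,l)=\ii\Big(\frac1k-\frac1l\Big)m(k+l)+O(k^{-2}+l^{-2}).
\end{equation}
On the other hand, \eqref{eq:tartar} says that $\Omega(k,l)$ is the
determinant of the vectors $(\av{\eta_k},\av{q_k})$ and
$(\av{\eta_l},\av{q_l})$. The determinants of any four vectors of
$\mathbb C^2$ satisfy Pl\"ucker's identity, as one sees by expanding:
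\[
\Omega(k_1,k_3)\Omega(k_2,k_4)-\Omega(k_1,k_4)\Omega(k_2,k_3)
=\Omega(k_1,k_2)\Omega(k_3,k_4).
\]
Fix a rational $s$ and take
\[
(k_1,k_2,k_3,k_4)=(n,\ n+s,\ -n,\ -n-s).
\]
Multiply each factor by $n$ and let the integer $n$ tend to infinity. By
\eqref{eq:Omega} and the boundedness of $m$, both factors on the right
tend to $0$. The four factors on the left tend to $2\ii m(0)$,
$2\ii m(0)$, $2\ii m(-s)$ and $2\ii m(s)$. Therefore
\[
m(0)^2=m(-s)m(s)=|m(s)|^2,
\]
and by continuity this holds for all real $s$.

Now $m/m(0)$ is the characteristic function of $z$ under the probability
measure $-\alpha\alpha'\,d\nu/m(0)$, which is equivalent to $\nu$. Its
modulus is identically one, so $z=p+\Phi(r)$ is $\nu$-almost surely
constant. The reflected pairs show the same for $-p+\Phi(r)$. Since
$\Phi$ is injective, $\nu$ is a Dirac mass.
\end{proof}

\subsubsection{The Entropy Production}\label{sub:murat}

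\begin{proof}[Proof of Proposition \ref{prop:production}]
The process $\uhat_N$ is smooth in $x$, and \eqref{eq:pair} gives
$\nabla\eta(\uhat_N)\cdot\partial_x\Fv(\uhat_N)=-\partial_xq(\uhat_N)$.
It\^o's formula, applied to \eqref{eq:approx} at fixed $x$, gives the
decomposition with
\[
A_N=\partial_t\mathcal I_N+\partial_x\big(\nabla\eta(\uhat_N)\cdot\Rv_N\big),
\qquad
B_N=-\big(\nabla^2\eta(\uhat_N)\,\partial_x\uhat_N\big)\cdot\Rv_N,
\]
where
\[
\mathcal I_N(t,x)=\int_0^t\nabla\eta(\uhat_N)\cdot d\Mv_N
+\gamma_N(x)\int_0^t\Delta\eta(\uhat_N)\,ds .
\]
By the It\^o isometry, $\E|\mathcal I_N|^2\le C(\gamma_N+\gamma_N^2)$.
Hence $\E\|A_N\|_{H^{-1}(Q)}^2\le C(N/\sigma^2+\eps)\to0$. By
\eqref{eq:bounds} and the Cauchy--Schwarz inequality,
$\E\|B_N\|_{L^1(Q)}\le C$.
\end{proof}

\subsection{Energy and Block Estimates}\label{sub:estimates}

It remains to prove Lemma \ref{lem:energy} and Theorem \ref{thm:block}.
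We first justify, for fixed $N$, the differentiations and integrations
by parts used below.

We may assume that $d\mu_0^N/d\lambda_0^N$ is a positive constant plus a
nonnegative function in $C_c^\infty$. Indeed, by truncation and
mollification any initial law obeying \eqref{eq:H0} is a limit in total
variation of such laws, with entropy at most $(C_0+1)N$. The laws of the
processes then converge in total variation, and upper bounds on
expectations of nonnegative functionals pass to the limit.

Let $\mathbf a$ be the drift in \eqref{eq:SDE}. By the Feynman--Kac
formula, the Lebesgue density of $\mu^N_t$ is
\[
\varrho_t(y)=\E\Big[\varrho_0(Z_t)
\exp\Big(-\int_0^t\operatorname{div}\mathbf a(t-s,Z_s)\,ds\Big)\Big],
\]
where $Z$ starts at $y$ and has drift $-\mathbf a(t-s,\cdot)$ and the
same additive noise. The space derivatives of $\mathbf a$ are bounded.
So $y\mapsto Z_s$ is bi-Lipschitz with bounded derivatives, uniformly in
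the noise, and $Z_s$ has all moments. It follows that $\varrho_t$ is a
Schwartz function and, by Jensen's inequality, is bounded below by a
Gaussian, uniformly for $t\le T$. This is all the regularity we need.

\subsubsection{The Relative Entropy and its Dissipation}

For $1\le i<N$ let $D_i=\partial_{p_{i+1}}-\partial_{p_i}$ and
$\tilde D_i=\partial_{r_{i+1}}-\partial_{r_i}$. Their adjoints in
$L^2(\lambda_v^N)$ are $D_i^*=p_{i+1}-p_i-D_i$ and
$\tilde D_i^*=V'_{i+1}-V'_i-\tilde D_i$, for every $v$. The generator of
\eqref{eq:SDE} is
\[
NL_t-N\sigma\sum_{i=1}^{N-1}\big(D_i^*D_i+\tilde D_i^*\tilde D_i\big),
\]
where $L_t$ is the Liouville operator. This is a divergence-free vector
field that annihilates $\sum_i(p_i^2/2+V(r_i)-\bar\tau(t)r_i)$, so it
preserves $\lambda^N_{\bar\tau(t)}$. Following \cite{MO2}, we take this
moving measure as reference and put
\begin{gather*}
f_t=d\mu_t^N/d\lambda^N_{\bar\tau(t)},\qquad H(t)=\int\log f_t\,d\mu^N_t,\\
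I_i(t)=\int\big[(D_i\log f_t)^2+(\tilde D_i\log f_t)^2\big]d\mu_t^N .
\end{gather*}

\begin{lem}\label{lem:entropy}
We have $\int_0^T\sum_{i=1}^{N-1}I_i(t)\,dt\le C/\sigma$.
\end{lem}

\begin{proof}[Proof of Lemmas \ref{lem:energy} and \ref{lem:entropy}]
For a small $a>0$, the integral $\int e^{a|\uv_1|^2}d\lambda^N_v$ is
bounded uniformly in $|v|\le\|\bar\tau\|_\infty$. For such $v$ and any
probability measure $\mu$, the entropy inequality gives
\begin{equation}\label{eq:entineq}
\int\sum_i|\uv_i|^2d\mu\le C\big(H(\mu|\lambda_v^N)+N\big).
\end{equation}
Using this with $v=0$, together with \eqref{eq:H0}, we find
\[
H(0)=H(\mu_0^N|\lambda_0^N)-\bar\tau(0)\,\E\sum_ir_i(0)
+N\big(G(\bar\tau(0))-G(0)\big)\le CN .
\]
Since $\int L_tf_t\,d\lambda^N_{\bar\tau(t)}=0$, differentiating $H$
yields
\[
H'(t)+N\sigma\sum_iI_i(t)
=-\bar\tau'(t)\,\E\sum_i\big(r_i(t)-\rho(\bar\tau(t))\big)
\le C\big(H(t)+N\big),
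\]
where we used \eqref{eq:entineq} with $v=\bar\tau(t)$. By Gr\"onwall's
lemma, $H(t)+N\sigma\int_0^t\sum_iI_i\le CN$ for $t\le T$. This proves
Lemma \ref{lem:entropy}, and Lemma \ref{lem:energy} follows from
\eqref{eq:entineq}.
\end{proof}

\subsubsection{The Block Estimate}

The Stein kernel of $\pi_v$ is
\begin{equation}\label{eq:h}
h(r,v)=\frac1{\pi_v(r)}\int_r^\infty\big(y-\rho(v)\big)\pi_v(y)\,dy .
\end{equation}
Differentiation in $r$ gives
\begin{equation}\label{eq:stein}
r-\rho(v)=\big(V'(r)-v\big)h-\partial_rh .
\end{equation}
By Lemma \ref{lem:stein}, the functions $h$, $\partial_rh$ and
$\partial_vh$ are bounded on $\R^2$.

\begin{proof}[Proof of Theorem \ref{thm:block}]
We treat the second and third families. The first is handled like the
second, with $p_i$, $p^2/2$ and $D_i$ in place of $r_i$, $V$ and
$\tilde D_i$. Fix $(t,x)\in Q$ and set
\[
X=\sum_ia_iY_i,\qquad \Lambda=\{i:|i-Nx|\le2\sigma\},\qquad
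\Xi=\sum_{k\in\Lambda}|\tilde D_k\log f_t| .
\]
For $i\in\Lambda$ consider the derivative
\[
\partial_i^\circ=\partial_{r_i}-\sum_j\theta_j\partial_{r_j}
=\sum_j\theta_j(\partial_{r_i}-\partial_{r_j}).
\]
By telescoping, $|\partial_i^\circ\log f_t|\le\Xi$. Because $V''$ and
$\rho'$ are bounded and the weights are admissible, all first partial
derivatives of $\hat v$ and $X$ are $O(1/\sigma)$. Hence
\[
|\partial_i^\circ\hat v|+|\partial_i^\circ X|\le C/\sigma .
\]
Applying $\partial_i^\circ$ to the logarithm of the density of
$\lambda^N_{\bar\tau(t)}$ gives $-(V'_i-\hat v)$. So, if $g$ and its
gradient are continuous and grow at most polynomially,
\begin{equation}\label{eq:ibp}
\E\big[(V'_i-\hat v)g-\partial_i^\circ g\big]
=\E\big[g\,\partial_i^\circ\log f_t\big].
\end{equation}

In both cases we can write
\begin{equation}\label{eq:Y}
Y_i=(V'_i-\hat v)h_i-\partial_i^\circ h_i+e_i,\qquad
|h_i|\le C,\quad|e_i|\le C/\sigma .
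\end{equation}
For $Y_i=V'_i-\hat v$, take $h_i=1$ and $e_i=0$. For
$Y_i=r_i-\rho(\hat v)$, take $h_i=h(r_i,\hat v)$; then \eqref{eq:stein}
and the chain rule give
\[
e_i=-\theta_i\,\partial_rh(r_i,\hat v)
+\partial_vh(r_i,\hat v)\,\partial_i^\circ\hat v .
\]
Multiply \eqref{eq:Y} by $a_iX$, use \eqref{eq:ibp} with $g=h_iX$, and
sum over $i$. Since $\sum_i|a_i|\le C$,
\begin{align*}
\E X^2&=\sum_ia_i\,\E\Big[h_i\,\partial_i^\circ X
+X\big(h_i\,\partial_i^\circ\log f_t+e_i\big)\Big]\\
&\le\frac C\sigma+C\,\E\Big[|X|\Big(\Xi+\frac1\sigma\Big)\Big]
\le\frac C\sigma+\frac12\E X^2+C\,\E\,\Xi^2 .
\end{align*}
By the Cauchy--Schwarz inequality,
$\E\,\Xi^2\le C\sigma\sum_{k\in\Lambda}I_k(t)$. Now integrate over $Q$.
A given site $k$ belongs to $\Lambda$ for $x$ in a set of length at most
$4\eps$. So Lemma \ref{lem:entropy} gives
\[
\E\|X\|^2_{L^2(Q)}\le\frac C\sigma+C\sigma\eps\int_0^T\sum_kI_k\,dt
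\le C\Big(\frac1\sigma+\eps\Big).
\]
Finally $1/\sigma=\eps N/\sigma^2\le C\eps$ by \eqref{eq:sigma}.
\end{proof}

\appendix
\section{Properties of the Tension and of the Stein Kernel}

Here $\beta=1$, we assume only \eqref{eq:V}, and $\E_v$ is the
expectation under $\pi_v$. We abbreviate $\rho=\rho(v)$. For a
polynomial $g$, integration by parts gives
\begin{equation}\label{eq:ibp1}
\E_v[(V'-v)g]=\E_v[g'] .
\end{equation}

\begin{lem}\label{lem:tau}
We have $c_2^{-1}\le\rho'\le c_1^{-1}$ and $c_1\le\tau'\le c_2$. Every
derivative $\tau^{(n)}$, $n\ge2$, is bounded.
\end{lem}

\begin{proof}
As in \cite{MO}, take $g=r-\rho$ in \eqref{eq:ibp1} to get
$\E_v[(V'(r)-V'(\rho))(r-\rho)]=1$. Thus the variance $G''=\rho'$ lies
in $[c_2^{-1},c_1^{-1}]$. It follows that
\[
\E_v\,e^{s(r-\rho)}=e^{G(v+s)-G(v)-sG'(v)}\le e^{s^2/(2c_1)},\qquad s\in\R .
\]
So each centred moment, and with it each cumulant $G^{(n)}(v)$,
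$n\ge2$, is bounded uniformly in $v$. Now differentiate
$\tau'=1/G''(\tau)$ repeatedly.
\end{proof}

\begin{lem}\label{lem:stein}
The function $h$ in \eqref{eq:h} and its first derivatives are bounded.
\end{lem}

\begin{proof}
Put $y=r-\rho$ and $\psi=vs-V(r+s)+V(r)$. Since $\rho$ is the mean of
$\pi_v$,
\[
h(r,v)=\int_0^\infty(y+s)e^\psi\,ds=-\int_{-\infty}^0(y+s)e^\psi\,ds .
\]
We use the first formula when $y\ge0$; the case $y\le0$ is symmetric,
with the second. As $\E_vV'=v$, we have
$|V'(\rho)-v|\le c_2\E_v|r-\rho|\le C$. Hence $V'(r)-v\ge c_1y-C$, and
\[
\psi\le Cs-c_1ys-c_1s^2/2\qquad(s\ge0).
\]
Moreover $|\partial_r\psi|+|\partial_v\psi|\le Cs$, and the first
derivatives of $y$ are bounded. Differentiating under the integral,
\begin{align*}
|h|+|\partial_rh|+|\partial_vh|
&\le C\int_0^\infty(1+y)(1+s)^2e^{Cs-c_1ys-c_1s^2/2}\,ds\\
&\le C\int_0^\infty(1+y)e^{-c_1(1+y)s}\,ds\le C.\qedhere
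\end{align*}
\end{proof}

The last statement verifies \eqref{eq:gnl} for the potential of
\cite{MO}. It replaces the explicit Gaussian computations made there by
a sign argument with the second orthogonal polynomial of $\pi_v$.

\begin{prop}\label{prop:convex}
If $V''$ is nondecreasing and not constant, then $\tau''>0$ on $\R$.
\end{prop}

\begin{proof}
Since $\tau''=-G'''(\tau)(\tau')^3$, we must show that $G'''<0$. Fix
$v$. The second and third centred moments of $\pi_v$ are $m_2=G''(v)$
and $m_3=G'''(v)$. The polynomial
\[
P(r)=(r-\rho)^2-\frac{m_3}{m_2}(r-\rho)-m_2
\]
is orthogonal in $L^2(\pi_v)$ to all affine functions. It has two
distinct real roots, because $P(\rho)<0$. Let $\ell$ be the affine
function that agrees with $V'$ at these roots. As $V'$ is convex and not
affine, the continuous function $(V'-\ell)P$ is nonnegative and not
identically zero. By orthogonality and \eqref{eq:ibp1},
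\[
0<\E_v[(V'-\ell)P]=\E_v[(V'-v)P]=\E_v[P']=-m_3/m_2 .\qedhere
\]
\end{proof}

\end{document}
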